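\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\RA}{R^*_{\mathfrak A}(\bm m)}
\newcommand{\RAD}{R^*_{\mathfrak A,\mathfrak D}(\bm m)}
\allowdisplaybreaks

\begin{document}

\title{Coded Caching with Unequal Cache Sizes:\\
A Short Proof of the Uncoded Placement Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the users of a caching network have memories of different sizes, the
pieces that a server would like to XOR have different lengths. Ibrahim, Zewail
and Yener have determined the minimum delivery load of such a network with
uncoded placement for three users, and for any number of users when the total
memory is small or large. Their three-user proof rests on eight tabulated
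schemes and on dual linear programs. In this paper, we give a short,
self-contained proof. A single delivery rule replaces the tables, and designing
the placement reduces to choosing three numbers with a prescribed sum from
three intervals. The terms of the load formula are the conditions that make
this choice possible. For large total memory, one zero-padded XOR is optimal.
We also derive their optimal allocation of a small memory budget without
solving a linear program.
\end{abstract}

\begin{IEEEkeywords}
Coded caching, unequal cache sizes, uncoded placement, index coding.
\end{IEEEkeywords}

\section{Introduction}
Caches let a network move part of its traffic to hours when the links are idle.
Reference \cite{MN14} has shown that they can do more: with suitable cache
contents, one coded transmission serves several users who want different files.
For equal cache sizes and uncoded placement, references \cite{WTP16,YMA18} have
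determined the exact trade-off between memory and delivery load.

Unequal cache sizes have been studied with decentralized placement in
\cite{WLTL15,AYG16}, and with centralized placement in
\cite{DY,AOJ18,Cao19,IZY18}. In particular, reference \cite{IZY18} has shown
that three users with normalized cache sizes $m_1\le m_2\le m_3$ and uncoded
placement need a load of exactly $\max\{R_1,R_2,R_3,R_4\}$, where
\begin{equation}\label{eq_terms}
\begin{aligned}
R_1&=1-m_1, & R_2&=2-2m_1-m_2,\\
R_3&=3-3m_1-2m_2-m_3,\qquad & R_4&=\tfrac13\,(5-3m_1-2m_2-m_3).
\end{aligned}
\end{equation}
It has also settled the small and large total memory regimes for any number of
users. Outside the small memory regime, the three-user proof divides the cache
sizes into eight cases and lists a scheme for each, whose feasibility is to be
checked against the constraints of a linear program. We know of no other proof
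of this formula. Reference \cite{IZY18b} has since shown that coded placement
can achieve a lower load.

In this work, we prove the three-user formula \cite[Theorem~4]{IZY18} at full
strength and without these cases, together with the two $K$-user formulas
\cite[Theorems~2 and~3]{IZY18}. Our observation is that the placement and the
delivery can be designed separately. One delivery rule has a load that is
explicit in the subfile sizes (Lemma~\ref{lem_delivery}). Requiring this load
to be at most $R$ confines each of the three free subfile sizes to its own
interval, and only their sum couples them (Lemma~\ref{lem_placement}). Next, we
give a short proof of the optimal memory allocation in
\cite[Theorem~5]{IZY18}.

Two ingredients are taken from earlier work. Zero-padded XORs appear in
\cite{MN15,WLTL15}, and the idea of replacing the padding by bits cached at
more users is due to \cite{RWM15}; the schemes of \cite{IZY18} use the same
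freedom. Our converse, like that of \cite{IZY18}, starts from the acyclic
index coding bound \cite{BBJK11,ABKSW13}, applied to caching as in
\cite{WTP16,YMA18}. We include its proof, so no result needs to be taken on
trust.

\section{System Model}\label{sec_model}
\textit{Notation:} We write $[K]=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$, and we
drop braces in subscripts, as in $a_{12}=a_{\{1,2\}}$. In statements about
three users, $i,j,k$ are distinct.

We use the model of \cite{IZY18}. A server holds $N\ge K$ independent uniform
files $W_1,\dots,W_N$ of $F$ bits each, and broadcasts to $K$ users without
noise. Before the demands are known, user $k$ stores a function $Z_k$ of the
library of at most $m_kNF$ bits. We set
\[
0\le m_1\le\dots\le m_K\le1,\qquad \sigma=m_1+\dots+m_K .
\]
Given the demands $\bm d\in[N]^K$, the server broadcasts $RF$ bits, from which
user $k$ decodes $W_{d_k}$ with the help of $Z_k$. The load $R$ is achievable
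if the largest error probability over all users and demands can be made to
vanish as $F\to\infty$. All lengths below are normalized by $F$.

\begin{Definition}[Uncoded placement, $\mathfrak A$]
Every file $W_n$ is cut in the same way into subfiles $W_{n,\mc S}$,
$\mc S\subseteq[K]$, of sizes $a_{\mc S}\ge0$, and $W_{n,\mc S}$ is cached by
exactly the users in $\mc S$. Thus $\sum_{\mc S}a_{\mc S}=1$ and
$\sum_{\mc S\ni k}a_{\mc S}\le m_k$.
\end{Definition}

\begin{Definition}[XOR delivery, $\mathfrak D$]
The bits of $W_{d_j}$ that user $j$ lacks are divided into pieces, one for each
set $\mc T\ni j$. The piece for $\mc T$ has size $v_{\mc T}$ and is cached by
every user in $\mc T\setminus\{j\}$. The server sends the XOR $X_{\mc T}$ of
the pieces for $\mc T$, from which each member of $\mc T$ obtains its own piece
by cancelling the others. The load is $\sum_{\mc T}v_{\mc T}$.
\end{Definition}

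These are the linear delivery schemes over which \cite{IZY18} optimizes. Let
$R^*(\bm m)\le\RA\le\RAD$ be the infima of the achievable loads with no
restriction, with placement in $\mathfrak A$, and with placement in
$\mathfrak A$ and delivery in $\mathfrak D$, respectively.

\begin{remark}\label{rem_pad}
We adopt two conventions from \cite{IZY18}. First, pieces shorter than
$v_{\mc T}$ may be padded with zeros. Indeed, cutting a padded XOR wherever a
piece ends leaves unpadded XORs for subsets of $\mc T$, and hence a scheme in
$\mathfrak D$ with no greater load. Second, sizes may be real numbers. Rounding
them down to whole bits leaves a number of bits that is bounded independently
of $F$, and these are sent uncoded.
\end{remark}

\section{Motivational Example}
Take $\bm m=[0.4,\,0.5,\,0.7]$ with the placement of \cite[Section~III]{IZY18},
\[
a_1=0.2,\quad a_2=a_3=0.1,\quad a_{13}=0.2,\quad a_{23}=0.4,
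\]
and let users $1,2,3$ request files $A,B,C$. The pairwise signals
$A_2\oplus B_1$, $A_3\oplus C_1$ and $B_3\oplus C_2$ have sizes $0.2$, $0.2$
and $0.1$. In each of the first two, the piece for user $1$ has spare room of
size $0.1$. Both other users cache $A_{23}$, so its bits can travel in
\emph{any} signal addressed to user $1$. We put half of $A_{23}$ in the spare
room and XOR the other half with $B_{13}$. The load is $0.7$, which equals
$\max\{R_1,R_2,R_3,R_4\}$. We will see that this rule always works.

\section{Cache Placement Phase}
The substance of the three-user problem lies in the range $1\le\sigma\le2$.
There we use the following placement.

\begin{lemma}\label{lem_placement}
Let $K=3$, $1\le\sigma\le2$ and $R=\max\{R_1,R_2,R_4\}$. There is an uncoded
placement with $a_\emptyset=a_{123}=0$ that fills every cache and satisfies
\begin{equation}\label{eq_target}
1-m_j+a_i\le R\qquad\text{for all } i\ne j .
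\end{equation}
\end{lemma}

\begin{proof}
Given numbers $a_1,a_2,a_3$ with sum $2-\sigma$, set
$a_{jk}=a_i+m_j+m_k-1$. The six numbers add up to
$2(2-\sigma)+2\sigma-3=1$, and user $i$ lacks $a_j+a_k+a_{jk}=1-m_i$ of each
file, as required. The six numbers are nonnegative and satisfy
\eqref{eq_target} exactly when
\[
L_i\triangleq(1-m_j-m_k)^+\ \le\ a_i\ \le\ H_i\triangleq R-1+\min\{m_j,m_k\},
\qquad i=1,2,3 .
\]
Sums of numbers from nonempty intervals $[L_i,H_i]$ fill the interval
$[\sum L_i,\sum H_i]$. It therefore suffices to check three facts.
\begin{enumerate}
\item $L_i\le H_i$. For $j<k$, this says $R\ge1-m_j$ and $R\ge2-2m_j-m_k$,
which follow from $R\ge R_1$ and $R\ge R_2$.
\item $\sum H_i\ge2-\sigma$. Since $\sum H_i=3R-3+2m_1+m_2$, this says
$R\ge R_4$.
\item $\sum L_i\le2-\sigma$. Write $L_i=(m_i-(\sigma-1))^+$, where
$0\le\sigma-1\le1$. If at most one $L_i$ is positive, the sum is at most
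$1-(\sigma-1)$. Otherwise it is at most $\sigma-2(\sigma-1)$. Both equal
$2-\sigma$.\qedhere
\end{enumerate}
\end{proof}

\section{Delivery Phase}
Next, we show that \eqref{eq_target} is all that the delivery needs.

\begin{lemma}\label{lem_delivery}
Let $K=3$ and $a_\emptyset=0$, so that user $i$ lacks $r_i=a_j+a_k+a_{jk}$ of
each file. There is a scheme in $\mathfrak D$ with load at most
$\rho=\max_{i\ne j}(r_i+a_j)$.
\end{lemma}

\begin{proof}
We send four zero-padded signals, of sizes
\[
v_{ij}=\max\{a_i,a_j\},\qquad v_{123}=\rho-v_{12}-v_{13}-v_{23}.
\]
The last size is nonnegative: if $a_i$ is the smallest of $a_1,a_2,a_3$, then
$v_{ij}+v_{ik}+v_{jk}=a_j+a_k+v_{jk}\le r_i+v_{jk}\le\rho$.

Now let $i$ be any user. Its signals $X_{ij}$, $X_{ik}$ and $X_{123}$ have total
size $\rho-v_{jk}\ge r_i$, so they have room for all that it lacks. Put
$W_{d_i,j}$ in its piece of $X_{ij}$ and $W_{d_i,k}$ in its piece of $X_{ik}$;
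they fit by the choice of sizes. The remaining subfile $W_{d_i,jk}$ is cached
by both other users, so it can be spread over whatever room is left.
\end{proof}

\section{Results}
In this section, we derive the lower bounds and then match them.

\subsection{Lower Bounds}
Let $U_k\subseteq[F]$ be the set of positions in a file that user $k$ does not
cache, and let $\mu(U)=|U|/F$. The following is the acyclic bound
\cite{BBJK11,ABKSW13,WTP16,YMA18}.

\begin{lemma}\label{lem_acyclic}
A scheme with uncoded placement, any delivery, load $R$ and error probability
at most $1/(2K)$ satisfies, for every ordering $q_1,\dots,q_K$ of the users,
\begin{equation}\label{eq_acyclic}
R+\frac1F\ \ge\ \sum_{j=1}^K\mu(U_{q_1}\cap\dots\cap U_{q_j}).
\end{equation}
\end{lemma}

\begin{proof}
Let user $q_j$ request $W_j$. For each $j$, hide the bits of $W_j$ in positions
$U_{q_1}\cap\dots\cap U_{q_j}$, and let $h$ be the total number of hidden bits.
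Give an observer the broadcast and all the other bits of the library. Any
hidden bit in $Z_{q_j}$ belongs to $W_1,\dots,W_{j-1}$. Hence the observer can
run the decoders of $q_1,\dots,q_K$ in turn, and it recovers all hidden bits
with probability at least $1/2$. But given the other bits, the hidden bits are
uniform and the observer has at most $2^{RF}$ possible outputs. Thus
$1/2\le2^{RF-h}$.
\end{proof}

Two counting inequalities eliminate the placement from \eqref{eq_acyclic},
after which we let $F\to\infty$. First, the union bound gives
$\mu(U_1\cap\dots\cap U_j)\ge1-m_1-\dots-m_j$. Keeping the first $s$ terms for
the natural ordering, we get
\begin{equation}\label{eq_union}
\RA\ \ge\ \sum_{j=1}^s(1-m_1-\dots-m_j),\qquad s\in[K].
\end{equation}
Second, let $K=3$. A position that lies in $n$ of the sets $U_1,U_2,U_3$ lies
in $\binom n2\ge n-1$ of their pairwise intersections, so
$\sum_{i<j}\mu(U_i\cap U_j)\ge\sum_i\mu(U_i)-1\ge2-\sigma$. As in
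\cite{IZY18}, take the orderings that begin with $(1,2)$, $(1,3)$ and $(2,3)$.
Adding the first two terms of each yields
\begin{equation}\label{eq_pairs}
3\RA\ \ge\ 2(1-m_1)+(1-m_2)+(2-\sigma)=3R_4 .
\end{equation}

\subsection{The Exact Trade-off}
We begin with the two regimes in which either the cached sets or the uncached
sets can be made disjoint.

\begin{theorem}[{\cite[Theorems 2 and 3]{IZY18}}]\label{thm_outer}
Let $N\ge K$.
\begin{enumerate}
\item If $\sigma\le1$, then $\RA=\RAD=K-\sum_{j=1}^K(K-j+1)m_j$.
\item If $\sigma\ge K-1$, then $R^*(\bm m)=\RA=\RAD=1-m_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) \textbf{Achievability:} Let the users cache disjoint parts, $a_j=m_j$.
Unicast the uncached part of each requested file, and send the padded XOR
$W_{d_i,j}\oplus W_{d_j,i}$, of size $m_j$, for every $i<j$. The load is
$K(1-\sigma)+\sum_j(j-1)m_j$, as claimed.
\textbf{Converse:} Take $s=K$ in \eqref{eq_union}.

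2) \textbf{Achievability:} Since $\sum_k(1-m_k)\le1$, we can choose disjoint
sets $U_k$ of sizes $1-m_k$. What one user lacks is then cached by all the
others, so one padded XOR of size $1-m_1$ serves everyone.
\textbf{Converse:} We use the cut-set argument of \cite{MN14}. For any
placement, let user $1$ request each of the $N$ files in turn. If the error
probability is at most $1/(2N)$, then $Z_1$ and the $N$ broadcasts determine
the library with probability at least $1/2$. Hence
$1/2\le2^{m_1NF+NRF-NF}$, and $R\ge1-m_1$ follows as $F\to\infty$.
\end{proof}

We now obtain the main theorem.

\begin{theorem}[{\cite[Theorem 4]{IZY18}}]\label{thm_main}
For $K=3$, $N\ge3$ and $m_1\le m_2\le m_3$,
\[
\RA=\RAD=\max\{R_1,R_2,R_3,R_4\},
\]
with $R_1,\dots,R_4$ as in \eqref{eq_terms}. The maximum is $R_3$ for
$\sigma\le1$ and $R_1$ for $\sigma\ge2$. For $1\le\sigma\le2$, it is
\begin{itemize}
\item $R_4$, if $m_3<m_2+3m_1-1$ and $2m_2+m_3<2$;
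\item $R_2$, if $m_3\ge m_2+3m_1-1$ and $m_1+m_2<1$;
\item $R_1$, if $2m_2+m_3\ge2$ and $m_1+m_2\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Converse:} Inequality \eqref{eq_union} gives $\RA\ge R_s$ for
$s=1,2,3$, and \eqref{eq_pairs} gives $\RA\ge R_4$.

\textbf{Achievability:} Theorem~\ref{thm_outer} achieves $R_3$ for $\sigma\le1$
and $R_1$ for $\sigma\ge2$. For $1\le\sigma\le2$, apply
Lemma~\ref{lem_delivery} to the placement of Lemma~\ref{lem_placement}. Since
$r_i=1-m_i$, \eqref{eq_target} gives $\rho\le\max\{R_1,R_2,R_4\}$.

This proves the formula. The last three statements are read off from
\[
3(R_4-R_2)=m_2+3m_1-1-m_3,\quad 3(R_4-R_1)=2-2m_2-m_3,\quad
R_2-R_1=1-m_1-m_2.\qedhere
\]
\end{proof}

\subsection{Comparison with Earlier Work}
Lemmas~\ref{lem_placement} and~\ref{lem_delivery}, together with the single XOR
in Theorem~\ref{thm_outer}, take the place of the eight schemes in
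\cite[Tables I--III]{IZY18}. The three regions inside $1\le\sigma\le2$ play no
part in the construction, which needs only that $R$ is at least each of $R_1$,
$R_2$ and $R_4$. The single XOR also replaces the $K-1$ cases in the proof of
\cite[Theorem~3]{IZY18}. The converse uses the same orderings as \cite{IZY18},
with counting in place of dual linear programs.

\begin{remark}
The general bound \cite[Theorem~1]{IZY18} is not needed above, but it follows
from Lemma~\ref{lem_acyclic} by the averaging used there. The right side of
\eqref{eq_acyclic} equals $\sum_{\mc S}a_{\mc S}\ell_{\bm q}(\mc S)$, where
$\ell_{\bm q}(\mc S)$ counts the $j\in[K]$ with
$\{q_1,\dots,q_j\}\cap\mc S=\emptyset$. Let $\gamma_{\mc S}$ be the mean of
$\ell_{\bm q}(\mc S)$ under any distribution on the orderings. Suppose that
$\lambda_0\in\mathbb R$ and $\lambda_1,\dots,\lambda_K\ge0$ satisfy
$\lambda_0+\sum_{k\in\mc S}\lambda_k+\gamma_{\mc S}\ge0$ for all $\mc S$. Then
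$R+1/F\ge\sum_{\mc S}a_{\mc S}\gamma_{\mc S}\ge-\lambda_0-\sum_k\lambda_km_k$,
so the last expression is a lower bound on $\RA$.
\end{remark}

\begin{remark}
For three users, the delivery rule is optimal for every placement in
$\mathfrak A$. Unicasting the uncached subfiles and applying the rule to the
rest gives load $3a_\emptyset+\rho$, where still $r_i=a_j+a_k+a_{jk}$. The
ordering $(i,k,j)$ in \eqref{eq_acyclic} gives the matching bound
$3a_\emptyset+r_i+a_j$. Delivery to three users with \emph{fixed} side
information has been treated more generally, through perfect graphs in
\cite{JN19} and through linear computation broadcast in \cite{YJ22}. What
matters here is the explicit form of $\rho$, which makes the placement easy to
optimize.
\end{remark}

\section{Cache Sizes under a Total Memory Budget}
Finally, suppose that user $k$ has a link of capacity $C_k$, with
$0<C_1\le\dots\le C_K$. Sending $X_{\mc T}$ takes time
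$v_{\mc T}/C_{\min\mc T}$, and the delivery completion time $\Theta$ is the sum
of these times. The server now chooses the cache sizes, which need not be
ordered, subject to $\sum_km_k\le m_{\rm tot}$.

\begin{theorem}[{\cite[Theorem 5]{IZY18}}]
Let $m_{\rm tot}\le1$, and let
$\beta=\max_{n\in[K]}\frac1n\sum_{j=1}^n j/C_j$ be attained at $n=q$. The
minimum of $\Theta$ over the cache sizes and the schemes in
$(\mathfrak A,\mathfrak D)$ is $\sum_{j=1}^K1/C_j-\beta\,m_{\rm tot}$. It is
attained by dividing the budget equally among users $1,\dots,q$.
\end{theorem}

\begin{proof}
Write $\Theta=\sum_jw_j/C_j$, where $w_j=\sum_{\mc T:\min\mc T=j}v_{\mc T}$.

\textbf{Achievability:} Let users $1,\dots,q$ cache disjoint parts of size
$m=m_{\rm tot}/q$. Send one XOR to each pair of them, and unicast everything
else. Then $w_j=(q-j)m+1-qm=1-jm$ for $j\le q$, and $w_j=1$ for $j>q$, which
gives the stated time.

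\textbf{Converse:} The signals addressed to both $i$ and $j$ carry disjoint
pieces of $W_{d_j}$ cached by user $i$, and vice versa. Their total size is
therefore at most $\min\{m_i,m_j\}$. User $j$ must receive at least $1-m_j$, so
$w_j\ge1-\sum_{i=1}^{j}\min\{m_i,m_j\}$. It remains to show that
\begin{equation}\label{eq_saving}
\sum_{1\le i\le j\le K}\frac{\min\{m_i,m_j\}}{C_j}\ \le\ \beta\sum_{k=1}^K m_k .
\end{equation}
For $t\ge0$, let $s_1<\dots<s_n$ be the users with $m_k>t$. Since $s_l\ge l$,
\[
\sum_{1\le i\le j\le K}\frac{\mathbf 1\{m_i>t,\ m_j>t\}}{C_j}
=\sum_{l=1}^n\frac{l}{C_{s_l}}\ \le\ \sum_{l=1}^n\frac{l}{C_l}\ \le\ \beta n
=\beta\sum_{k=1}^K\mathbf 1\{m_k>t\}.
\]
Integrating over $t\ge0$ gives \eqref{eq_saving}.
\end{proof}

\section{Conclusion}
In this paper, we have given elementary proofs of the trade-offs and the memory
allocation found in \cite{IZY18}. For three users with total memory between one
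and two libraries, one delivery rule reduces the placement problem to three
intervals. The bounds $R\ge R_1$ and $R\ge R_2$ make the intervals nonempty,
and the bound $R\ge R_4$ lets them reach the required sum. The numerical
results in \cite{IZY18} suggest that XOR delivery meets the uncoded placement
bound for any number of users. Our argument does not decide this for $K\ge4$
and $1<\sigma<K-1$.

\end{document}
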